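\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{\Large{What can we learn from Lee-Yang zeros about liquid-like order
in the quark-gluon plasma?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillating pair correlations signal the liquid state of strongly coupled
electromagnetic plasmas. In the quark-gluon plasma they are forbidden at
vanishing baryon chemical potential $\mu$, while at finite $\mu$ they have been
studied in models and approximations. Here exact bounds at finite $\mu$ are
derived from the transfer matrix of lattice QCD. They hold at any coupling and
do not depend on the cross section of the lattice. The input is a region of the
complex $\mu$ plane without Lee-Yang zeros, which enters only through the
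hyperbolic distance $d$ between $0$ and $\mu$. In the continuum limit every
screening mass $\kappa+iq$ obeys $|q|\le\kappa\sinh d$. The leading screening
mass is real for $d<\frac12\ln(m_-/m_+)$, where $m_-$ and $m_+$ are the Debye
and the magnetic mass at zero density. The bounds are optimal for the given
input. If the Roberge-Weiss strip is free of zeros, as expected at high
temperature, liquid-like oscillations at large distances are excluded for
$\mu<T\ln(m_-/m_+)$.
\end{abstract}

\maketitle

\section{Introduction}

Above a temperature of about 155 MeV strongly interacting matter forms a
quark-gluon plasma (QGP). In heavy-ion collisions its Coulomb coupling parameter
has been estimated as $\Gamma=1.5-6$, a range in which electromagnetic plasmas
behave as liquids \cite{Thoma}. On the microscopic level a liquid is recognized
by damped oscillations of its pair correlation function. They correspond to poles
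of the static structure function $S(p)$ away from the imaginary momentum axis
\cite{Fisher}, and in the one-component plasma they set in at $\Gamma\approx1$
\cite{Leote}. Thoma calculated $S(p)$ for the QGP at weak coupling, found a
gas-like behavior, and asked whether oscillations appear non-perturbatively
\cite{Thoma,Thoma1}.

For vanishing baryon chemical potential $\mu$ the answer is known. As Meyer
noted for the energy density, the spectral representation makes the spatial
correlator monotonic at any temperature, although its difference from the vacuum
correlator has a broad maximum \cite{Meyer}. At finite $\mu$ this argument fails,
because the transfer matrix in a spatial direction is not Hermitian and the
screening masses can be complex \cite{Meisinger}. Three methods have been used in
this situation. Perturbation theory gives Friedel oscillations \cite{Kapusta}.
Effective models and functional methods predict disorder lines, at which the
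leading screening mass becomes complex \cite{Nishimura,Akerlund}, and a moat
regime, in which static correlations are enhanced at finite momentum
\cite{Fu,Rennecke}. Finally, screening masses have been measured at imaginary
$\mu$ and extrapolated by polynomials in $\mu^2$ \cite{Hart,Andreoli}. Such a fit
is real by construction and cannot locate a disorder line. To my knowledge there
is no exact statement about how large $\mu$ must be before the QGP can show
liquid-like order.

In this paper such a statement is derived from the Lee-Yang zeros of the
partition function \cite{Yang}, whose positions are now being estimated on the
lattice \cite{Giordano,Clarke}. The closest earlier result is that of Penrose and
Lebowitz, who showed that the gap of a transfer matrix persists in a region free
of zeros \cite{Penrose}. Their theorem concerns the moduli of the eigenvalues,
whereas oscillations depend on the phases. I will show that the phases are
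controlled as well once two symmetries of QCD are used: Hermiticity at imaginary
$\mu$ and charge conjugation. I first recall how oscillations arise at weak
coupling. Then the bounds are stated, proved, and applied to the strongly coupled
QGP.

\section{The Weakly-Coupled Quark-Gluon Plasma}

Let $G(z)$ be the connected equal-time correlator of the quark number density,
averaged over two planes which are $z$ lattice spacings $a$ apart. The static
structure function is $S(p)\propto\sum_z e^{-ipaz}G(z)$. A singularity of $S$ at
$p=\pm im$ with
\be
m=\kappa+iq
\label{e1}
\ee
contributes a term $e^{-\kappa az}\cos(qaz+\mbox{const})$ to $G(z)$. We call $m$
a screening mass. At large distances the correlations are gas-like if the
screening mass with the smallest $\kappa$ is real, and liquid-like otherwise.

In the hard thermal loop approximation $S(p)\propto p^2/(p^2+m_D^2)$
\cite{Thoma1}, so that the only screening mass is the real Debye mass $m_D$. A
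finite density produces complex masses in two ways. First, it shifts the
Matsubara frequencies of the quarks by $i\mu/3$. The threshold for a static pair
of free massless quarks then moves to
\be
m=2\pi T\pm\frac{2i\mu}{3},\qquad \frac{|q|}{\kappa}=\frac{|\mu|}{3\pi T},
\label{e2}
\ee
which is the origin of the Friedel oscillations \cite{Kapusta}. Second, it mixes
states which are even and odd under charge conjugation $C$. For two such modes
with masses $m_+$ and $m_-$ the squared mass matrix has the form
\cite{Nishimura,Akerlund}
\be
\begin{pmatrix} m_+^2 & i\gamma\mu\\ i\gamma\mu & m_-^2\end{pmatrix},
\label{e3}
\ee
and its eigenvalues are complex for $2|\gamma\mu|>|m_-^2-m_+^2|$.

Beyond perturbation theory the lightest odd state defines the Debye mass
\cite{Arnold} and the lightest even state the magnetic mass. Both can be measured
at $\mu=0$ \cite{Borsanyi}. However, at strong coupling there is no reason to
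keep only two modes or only the first order in $\mu$, and the size of the mixing
is not known a priori. The derivation below avoids these approximations.

\section{The Strongly-Coupled Quark-Gluon Plasma}

Consider QCD at temperature $T$ on a lattice with a fixed cross section and $L$
sites in the $z$ direction. The partition function is
$Z_L(\mu)=\mathrm{Tr}\,\TM(\mu)^L$, where the transfer matrix $\TM$ acts on a
separable Hilbert space of gauge invariant states. It is of trace class and
holomorphic in $\mu$, and it satisfies
\be
\TM(-\mu^*)=\TM(\mu)^\dagger,\qquad C\,\TM(\mu)\,C=\TM(-\mu),\qquad \TM(0)\ge0,
\label{e4}
\ee
with $C=C^\dagger=C^{-1}$. No other property of QCD will be needed.

For Wilson quarks with hopping parameter $K<1/6$ these properties follow from
L\"uscher's construction \cite{Luscher}, applied in the $z$ direction. An
imaginary $\mu$ only multiplies the temporal links by phases, so $\TM$ is
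Hermitian and positive there. The construction involves powers of the matrix
$1-K\sum(\mbox{forward and backward hops within a slice})$. Its Hermitian part is
at least $1-4K-2K\cosh(a\,\re\mu/3)$. Hence $\TM$ continues holomorphically to
the strip, of width of order $1/a$, in which this number is positive. The first
relation in (\ref{e4}) then follows from the identity theorem. All regions
considered below are taken inside this strip.

We make two assumptions. The first is that the plasma is screened at zero
density, i.e.\ that the largest eigenvalue of $\TM(0)$ is simple. The second is
that we are given a region $D$ free of Lee-Yang zeros. This means that each
compact subset of $D$ contains no zero of $Z_L$ for all sufficiently large $L$.
We take $D$ to be simply connected, to contain $\mu=0$, and to be symmetric about
both axes. Let $\zeta(\mu)$ be the conformal map of $D$ onto the unit disc with
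$\zeta(0)=0$ and $\zeta'(0)>0$. It is odd, and real on the real axis. The
hyperbolic distance between $0$ and $\mu$ is
\be
d=\ln\frac{1+|\zeta(\mu)|}{1-|\zeta(\mu)|}.
\label{e5}
\ee

We will see that $\TM(\mu)$ has a unique dominant eigenvalue $\lambda_0(\mu)$ in
$D$. The other non-zero eigenvalues define the screening masses by
$\lambda/\lambda_0=e^{-am}$, and for $L\to\infty$ the poles of $S(p)$ are among
the points $p=\pm im$. We may restrict ourselves to a channel, i.e.\ to a
subspace whose orthogonal projector commutes with $C$ and with all $\TM(\mu)$. An
example is the flavor singlet channel of zero transverse momentum, which contains
the density. Let $m_+$ and $m_-$ be the lowest $C$-even and $C$-odd screening
masses of the channel at $\mu=0$, and $m_1$ the smaller of the two. We define
\be
s=\tanh\frac{am}{2},\qquad s_\pm=\tanh\frac{am_\pm}{2},\qquad
s_*=\tanh\frac{am_*}{2}=\sqrt{s_+s_-},\qquad
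\delta=\frac12\left|\ln\frac{s_-}{s_+}\right|.
\label{e6}
\ee
The main result consists of three statements, valid for all real $\mu$ in $D$.

\smallskip
{\it (i) Every screening mass satisfies}
\be
|\sin aq|\le\sinh d\;\sinh a\kappa,\qquad
\tanh a\kappa\ge\frac{\tanh am_1}{\cosh d}.
\label{e7}
\ee

{\it (ii) If the eigenvalue is not real, or has a non-trivial Jordan block, then}
\be
\tanh a\kappa\ge\frac{\tanh[a(m_++m_-)/2]}{\cosh d}.
\label{e8}
\ee

{\it (iii) If $d<\delta$, there is a screening mass with $\kappa<m_*$, and all
screening masses with $\kappa\le m_*$ have $q=0$ and no non-trivial Jordan
block.}

\smallskip
In case (iii) $G(z)$ is a finite sum of pure exponentials, up to terms which
decay faster than $e^{-m_*az}$. The coupling, the quark masses and the cross
section appear only through $D$ and $m_\pm$. Therefore, if $D$ remains free of
zeros as the cross section grows and $a\to0$, all limit points of the screening
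masses obey
\be
|q|\le\kappa\sinh d,\qquad \kappa\ge\frac{m_1}{\cosh d},\qquad
\kappa\ge\frac{m_++m_-}{2\cosh d}\quad\mbox{if } q\ne0,
\label{e9}
\ee
and the leading screening mass is real for
\be
d<\frac12\left|\ln\frac{m_-}{m_+}\right|.
\label{e10}
\ee

The proof has four steps. Throughout it we replace $D$ by the slightly smaller
region $|\zeta|<r$ and $\zeta$ by $\zeta/r$. We may thus assume that $Z_L$ has no
zeros, for all large $L$, on a disc slightly larger than $|\zeta|\le1$. The
results for $D$ follow for $r\to1$.

\medskip
{\it Step 1: the dominant eigenvalue.} This step is a version of a known argument
\cite{Penrose,Beraha}. The roots $Z_L^{1/L}$, chosen positive at $\mu=0$, are
holomorphic and bounded by the trace norm of $\TM$. Near $\mu=0$ they converge to
the simple largest eigenvalue. By the theorems of Vitali and Hurwitz they converge
on the whole disc to a holomorphic function $\lambda_0(\mu)$ without zeros. The
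Fredholm determinant $\det(1-\TM/\lambda_0)$ vanishes near $\mu=0$ and hence
identically, so $\lambda_0$ is an eigenvalue everywhere. Moreover
\be
\sum_{L\ge1}Z_Lx^L=\sum_j\frac{\lambda_jx}{1-\lambda_jx}
\label{e11}
\ee
has a pole at each $1/\lambda_j$. Thus $|\lambda_0|=\lim|Z_L|^{1/L}$ is the
spectral radius, and $\det(1-x\TM/\lambda_0)/(1-x)$ has no zero with $|x|<1$.

The set of $\mu$ for which this function has a zero with $|x|=1$ is closed. It is
also open. Indeed, the product of the zeros emerging from such a zero is locally
holomorphic in $\mu$, and its modulus attains its minimal value 1. The modulus is
therefore constant, and each of these zeros stays on the unit circle. Since the
set does not contain $\mu=0$, it is empty. So $\lambda_0$ is algebraically simple
and strictly dominant.

Let $P$ be its spectral projector, and let $A=\TM/\lambda_0-P$, restricted to the
channel. This operator is compact and holomorphic in $\zeta$. Its spectral radius
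is below 1 and its non-zero eigenvalues are the numbers $e^{-am}$. Because the
dominant eigenvalue is unique, (\ref{e4}) gives
\be
A(-\zeta^*)=A(\zeta)^\dagger,\qquad CA(\zeta)C=A(-\zeta),\qquad A(0)\ge0.
\label{e12}
\ee

\medskip
{\it Step 2: from the spectral radius to the norm.} The norm of $A$ is not under
control and may grow with the cross section. We construct a holomorphic,
invertible $Q(\zeta)$ with $Q(0)=1$ such that $B=QAQ^{-1}$ satisfies (\ref{e12})
and
\be
\|B(\zeta)\|\le1\qquad\mbox{for }|\zeta|<1 .
\label{e13}
\ee
Similarity transformations of this type are used in spectral interpolation
\cite{Bercovici}. The additional requirement here is that both symmetries and the
operator at zero density are preserved.

We use the following factorization theorem \cite{Devinatz}. Let $W$ be a
measurable operator function on the unit circle with $c\le W\le1/c$ for some
$c>0$. Then $W=Q^\dagger Q$ almost everywhere, where $Q$ and $Q^{-1}$ are bounded
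and holomorphic inside the circle, and $Q$ is unique up to a constant unitary
factor on the left. By conformal mapping the same holds for the half disc
$\Omega=\{|\zeta|<1,\ \re\zeta>0\}$. On its boundary we choose
\be
W=1\ \ \mbox{on the diameter},\qquad
W=\sum_{n\ge0}(A^\dagger)^nA^n\ \ \mbox{on the upper quarter circle},
\label{e14}
\ee
and we define $W$ on the lower quarter circle by $W(\zeta^*)=CW(\zeta)^{-1}C$.
The series converges uniformly since the spectral radius is below 1.

On the whole boundary $\|W^{1/2}AW^{-1/2}\|\le1$. On the diameter this holds
because $A$ is Hermitian, and on the upper arc because $A^\dagger WA=W-1$. On the
lower arc $A(\zeta^*)=CA(\zeta)^\dagger C$, so the operator in question is $C$
times the adjoint of the one on the upper arc times $C$. The boundary values of
$Q$ are $W^{1/2}$ up to a unitary factor on the left. Hence the maximum principle
gives $\|B\|\le1$ in $\Omega$.

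On the diameter $Q$ is unitary. Consequently
\be
Q(-\zeta^*)=[Q(\zeta)^\dagger]^{-1}
\label{e15}
\ee
defines a bounded holomorphic function on the left half disc with the same
boundary values, and by Morera's theorem it continues $Q$ across the diameter. As
$Q(0)$ is unitary, we can normalize $Q(0)=1$. Equation (\ref{e15}) implies
$B(-\zeta^*)=B(\zeta)^\dagger$, which extends (\ref{e13}) to the whole disc.

Finally, $C[Q(\zeta^*)^\dagger]^{-1}C$ is a second factor in $\Omega$, belonging
to the weight $CW(\zeta^*)^{-1}C=W(\zeta)$. It equals 1 at $\zeta=0$, so by
uniqueness it coincides with $Q$. With (\ref{e15}) this reads
$Q(\zeta)=CQ(-\zeta)C$, and therefore $CB(\zeta)C=B(-\zeta)$.

\medskip
{\it Step 3: operator inequalities.} Let
\be
F=(1-B)(1+B)^{-1},\qquad M=F(0).
\label{e16}
\ee
Both $F$ and $F^{-1}$ are holomorphic. By (\ref{e13}) their Hermitian parts
$\re F$ and $\re F^{-1}$ are non-negative. Apart from the point 1, the spectrum of
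$F$ consists of the numbers $s$ in (\ref{e6}). The operator $M$ commutes with
$C$, and its even and odd blocks obey $s_\pm\le M_\pm\le1$.

Now let $\zeta=t=\tanh(d/2)$ be real. We have $F(t)^\dagger=F(-t)=CF(t)C$, so
$CF(t)$ is Hermitian. For any vector $v$, the function
$\langle v,[F(\zeta)+F(-\zeta)]v\rangle/2$ is holomorphic in $\zeta^2$ and has a
non-negative real part. Harnack's inequality bounds its value at $t^2$ from below
by $(1-t^2)/(1+t^2)=1/\cosh d$ times its value at 0. The same applies to
$F^{-1}$, and we obtain
\be
\re F(t)\ge\frac{M}{\cosh d},\qquad \re F(t)^{-1}\ge\frac{M^{-1}}{\cosh d}.
\label{e17}
\ee

We also need an upper bound. The function $N=M^{-1/2}FM^{-1/2}$ has $\re N\ge0$
and $N(0)=1$. Hence $(N-1)(N+1)^{-1}$ is a contraction which vanishes at
$\zeta=0$, and Schwarz's lemma gives $\|(N-1)v\|\le t\,\|(N+1)v\|$ at $\zeta=t$.
After squaring, this becomes $\|N-\cosh d\|\le\sinh d$. Since $CN$ is Hermitian,
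it follows that $CN\le C\cosh d+\sinh d$. In terms of the even and odd blocks,
\be
CF(t)\le\left(e^dM_+\right)\oplus\left(-e^{-d}M_-\right).
\label{e18}
\ee

\medskip
{\it Step 4: the spectrum.} Let $F(t)v=sv$ with $\|v\|=1$, and denote expectation
values in $v$ by brackets. From (\ref{e17}),
\be
\re s\ge\frac{\langle M\rangle}{\cosh d},\qquad
\re\frac1s\ge\frac{\langle M^{-1}\rangle}{\cosh d}.
\label{e19}
\ee
We multiply these inequalities and use $\langle M\rangle\langle
M^{-1}\rangle\ge1$. This gives $\cos(\arg s)\ge1/\cosh d$, or
$|\tan\arg s|\le\sinh d$. Since $\tan\arg s=\sin aq/\sinh a\kappa$, the first
inequality in (\ref{e7}) follows. Furthermore,
\be
\coth a\kappa=\frac{1+|s|^2}{2\,\re s}
=\frac12\left[\frac1{\re s}+\frac1{\re(1/s)}\right]
\le\frac{\cosh d}{2}\left[\frac1{\langle M\rangle}
+\frac1{\langle M^{-1}\rangle}\right].
\label{e20}
\ee
Using $1/\langle M^{-1}\rangle\le\langle M\rangle$ and
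$\min(s_+,s_-)\le\langle M\rangle\le1$, we find that the right-hand side is at
most $\cosh d\,\coth am_1$. This proves (i).

For (ii) we use the neutrality of eigenvectors familiar from spaces with an
indefinite metric \cite{Bognar}. The number $\langle CF\rangle=s\langle C\rangle$
is real, so $\langle C\rangle=0$ if $s$ is not real. If $s$ is real and has a
Jordan block, we choose $v=(F-s)u$ and find
$\langle C\rangle=\langle u,C(F-s)v\rangle=0$ again. In both cases $v$ has weight
$1/2$ in each sector. Let $\alpha\in[s_+,1]$ and $\beta\in[s_-,1]$ be the
expectation values of $M$ in its normalized even and odd parts. Then
$\langle M\rangle=(\alpha+\beta)/2$ and
$\langle M^{-1}\rangle\ge(1/\alpha+1/\beta)/2$, and (\ref{e20}) becomes
\be
\coth a\kappa\le\cosh d\;\frac{1+\alpha\beta}{\alpha+\beta}
\le\cosh d\;\frac{1+s_+s_-}{s_++s_-}.
\label{e21}
\ee
The last step holds because the fraction is non-increasing in $\alpha$ and
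$\beta$ on $(0,1]$. By the addition theorem for $\tanh$, this is (\ref{e8}).

For (iii) we may assume $s_+<s_-$, replacing $C$ by $-C$ if necessary. The
condition $d<\delta$ means $e^ds_+<s_*<e^{-d}s_-$. For $0\le y\le e^ds_+$
consider the Hermitian operator $H(y)=C[F(t)-y]$. By (\ref{e18}) its odd block
$H_{--}$ is negative and invertible. The Schur complement
$\Sigma(y)=H_{++}-H_{+-}H_{--}^{-1}H_{-+}$ is therefore continuous in $y$, and
\be
\langle v_+,\Sigma(y)v_+\rangle
=\max_{v_-}\,\langle v_++v_-,H(y)(v_++v_-)\rangle
\le\langle v_+,(e^dM_+-y)v_+\rangle .
\label{e22}
\ee
At $y=0$ we have $\Sigma\ge H_{++}\ge s_+/\cosh d>0$ by (\ref{e17}). At
$y=e^ds_+$ the bottom of the spectrum of $\Sigma$ is not positive, by
(\ref{e22}). Hence it vanishes at some $y$ in $(0,e^ds_+]$, where $F(t)-y$ is not
invertible. Since $y<s_*<1$, this is a real screening mass below $m_*$.

It remains to show that all other types of eigenvalue decay faster than
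$e^{-m_*az}$. Because $s_++s_-=2s_*\cosh\delta$, the right-hand side of
(\ref{e21}) equals $\coth(am_*)\cosh d/\cosh\delta$. Non-real eigenvalues and
Jordan blocks therefore have $\kappa>m_*$. A negative eigenvalue of $A$
corresponds to $s>1$. In this case (\ref{e19}) gives
$s\le\cosh d<e^\delta\le1/s_*$, and the first equality in (\ref{e20}) yields
$\kappa>m_*$ again. This completes the proof.

\medskip
{\it Optimality.} For any $D$ and $s_\pm$, consider the three-state model
$\TM=1\oplus(1-F)(1+F)^{-1}$ with $C=\mathrm{diag}(1,1,-1)$ and
\be
F=\frac1{1+\zeta^2}
\begin{pmatrix}(1-\zeta^2)\,s_+ & 2i\zeta s_*\\
2i\zeta s_* & (1-\zeta^2)\,s_-\end{pmatrix}
=M^{1/2}\,\frac{1+i\zeta\sigma_x}{1-i\zeta\sigma_x}\,M^{1/2},
\label{e23}
\ee
where $M=\mathrm{diag}(s_+,s_-)$. It satisfies (\ref{e4}). Since $\re F>0$, the
eigenvalue 1 is dominant, and $D$ is free of zeros. For real $\mu$ the
eigenvalues of $F$ solve
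\be
s+\frac{s_+s_-}{s}=\frac{s_++s_-}{\cosh d}.
\label{e24}
\ee
They are complex precisely for $d>\delta$, and then (\ref{e8}) is an equality.
For $s_+=s_-$ both inequalities in (\ref{e7}) are equalities. Thus none of the
bounds can be improved without further information about QCD.

\medskip
{\it Infinite cross section.} In an infinite system $S(p)$ also has branch
points, such as (\ref{e2}). The bound on $q/\kappa$ can be obtained for all
singularities directly, under a different assumption. Suppose that $G(z,\mu)$ is
holomorphic in $D$ and bounded, uniformly in $z$, on its compact subsets. Suppose
also that for imaginary $\mu$ it has the representation provided by reflection
positivity, $G(z_0+n,\mu)=\int_0^1\lambda^n\,d\nu_\mu(\lambda)$ for $n\ge0$. Here
$\nu_\mu$ is a finite measure of either sign, and the offset $z_0$ removes the
contact terms. Define
\be
g(\mu,s)=\sum_{n\ge0}G(z_0+n,\mu)\left(\frac{1+s}{1-s}\right)^n .
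\label{e25}
\ee
This function is holomorphic for $\mu$ in $D$ and $s$ in the left half plane $U$.
For $\mu$ in the imaginary segment $I$ of $D$ it extends to $s$ in
$V=\mathbb{C}\setminus[0,\infty)$.

The cross theorem \cite{Jarnicki} states that a separately holomorphic function
on $(I\times V)\cup(D\times U)$, with locally regular sets $I\subset D$ and
$U\subset V$, extends holomorphically to $h_I(\mu)+h_U(s)<1$. Here $h_I$ is the
upper envelope of the subharmonic functions on $D$ which are at most 1 everywhere
and at most 0 on $I$, and $h_U$ is defined likewise on $V$. Segments and open
sets are locally regular. For real $\mu$ and $|\arg s|\le\pi$ one has
\be
h_I=\frac4\pi\arctan|\zeta|=\frac2\pi\arctan(\sinh d),\qquad
h_U=\max\left(0,\,1-\frac2\pi|\arg s|\right).
\label{e26}
\ee
Hence $g$ is holomorphic for $|\arg s|>\arctan(\sinh d)$. The two halves of the
Fourier sum for $S(p)$ are given by $g$ at $s=\mp i\tan(pa/2)$. For $|p|a\ll1$
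all singularities of $S(p)$, poles as well as cuts, therefore lie in the cone
$|\re p|\le|\im p|\sinh d$.

\medskip
{\it Applications.} Let us first take for $D$ the largest zero-free disc
$|\mu|<R$. Then $e^d=(R+|\mu|)/(R-|\mu|)$, and for $m_->m_+$ the leading
screening mass is real if
\be
|\mu|<R\;\frac{\sqrt{m_-}-\sqrt{m_+}}{\sqrt{m_-}+\sqrt{m_+}}.
\label{e27}
\ee
Conversely, (\ref{e9}) shows that a complex screening mass at real $\mu$ forces
Lee-Yang zeros to accumulate within the distance
\be
R\le|\mu|\,\frac{|m|+\kappa}{|q|}
\label{e28}
\ee
from the origin. In this form the result needs no prior knowledge of the zeros.

At high temperature the one-loop effective potential places the nearest zeros on
the Roberge-Weiss lines $\im\mu=\pm\pi T$ \cite{Roberge}. Suppose that the
rectangle $|\im\mu|<\pi T$, $|\re\mu|<\Lambda$ is free of zeros. It contains the
region on which $\zeta=\tanh(\mu/4T)/\tanh(\Lambda/4T)$ has modulus below 1. For
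$\Lambda\gg T$ we obtain $d=|\mu|/2T$, so that
\be
\frac{|q|}{\kappa}\le\sinh\frac{|\mu|}{2T},\qquad
\mbox{and the leading screening mass is real for}\quad
|\mu|<T\ln\frac{m_-}{m_+}.
\label{e29}
\ee
For free quarks without a gauge field the strip is three times as wide, and the
bound is $\sinh(|\mu|/6T)$. At small $\mu$ this exceeds the exact value
(\ref{e2}) only by a factor $\pi/2$.

As an illustration, Polyakov loop correlators at $T=300$ MeV give
$m_+/T=4.48(9)$ and $m_-/m_+=1.63(8)$ \cite{Borsanyi}. If these are the lowest
levels, the leading mass is real for $|\mu|<0.49\,T\approx145$ MeV. If an odd
quark-antiquark state lies lower, near $2\pi T$, the limit is $0.34\,T\approx100$
MeV. A lighter even state would raise it. Already for $\Lambda=8T$ the finite
width of the rectangle changes these numbers by less than 4\%. At $\mu=0.2\,T$,
which is typical for the highest RHIC energy, any subleading oscillation is damped
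by a factor $e^{2\pi\kappa/|q|}>e^{60}$ per wavelength.

The bound also restricts the simplest description of a moat regime, an inverse
propagator $c_0+c_1p^2+c_2p^4$ with $c_0,c_2>0$ and $c_1<0$. Its zeros have
$|q|>\kappa$. If they are screening masses of QCD, (\ref{e9}) requires
$\sinh d>1$. This means $|\mu|>(\sqrt2-1)R$ for the disc and $|\mu|>1.76\,T$ for
the Roberge-Weiss strip.

\section{Conclusions}

In a classical electromagnetic plasma a large coupling is sufficient to produce
oscillating pair correlations. In the QGP they also require a minimal chemical
potential, at any coupling, as long as the Debye and magnetic masses differ. We
have obtained the optimal lower bound (\ref{e10}) on this threshold in terms of
the two masses at zero density and a region free of Lee-Yang zeros. Above the
threshold, the wave number and the damping of the oscillations are restricted by
(\ref{e9}). If the expected position of the zeros is correct, the hot plasma at
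LHC and top RHIC energies lies well below the threshold, whatever the value of
$\Gamma$.

Three limitations should be kept in mind. The size of the zero-free region of QCD
is an input and has not been proved here, and existing lattice estimates refer to
cubic rather than elongated boxes. The statements on the leading mass are proved
at finite cross section and carry over to limit points of the spectrum, while
only the cone has been derived directly for an infinite system. Finally, the
bounds concern the positions of the singularities of $S(p)$ and not their
residues, so they do not exclude a broad maximum at short distances like the one
found in Ref.~\cite{Meyer}. A lattice determination of the lowest odd level and
of the zeros in elongated boxes would fix the numerical value of the bound.

\end{document}
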